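\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rch}{rch}
\DeclareMathOperator{\Span}{Span}
\newcommand{\X}{\mathbf X}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathrm F}

\title{The refined Jucys--Murphy action: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hurwitz numbers, Jucys--Murphy elements, Jack functions}
\thanks{\emph{2020 Mathematics Subject Classification:} 05E05, 05E10, 05A15.}

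\begin{document}

\begin{abstract}
Fesler, Hahn, Karev and Markwig deformed the odd Jucys--Murphy elements by
weights for cuts, joins and twists. Their main theorem says that the deformed
elements define an action of the ring of symmetric functions on the Fock space
of type indicators. We show that this is false for literal substitution, whose
result can leave the Fock space. It becomes true once coefficients are read at
the standard representative of each type, which changes nothing whenever the
literal result does lie in the Fock space. We give a short proof of this form of
the theorem, by induction along Young's lattice. The same argument yields
centrality, self-adjointness and the conjectured specialisation to weighted
$b$--Hurwitz numbers.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

We first recall where the problem comes from and which earlier ideas we use.
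Readers who know the paper \cite{FHKM} can go directly to
Section~\ref{subsec:aims}, which states the results.

\subsection{Historical background}
The Jucys--Murphy elements $X_k=\sum_{i<k}(i~k)$ of $\mathbb C[S_n]$ commute,
and symmetric polynomials in them are central \cite{Jucys,Murphy}. The ring
$\Lambda$ of symmetric functions therefore acts on the centre of
$\mathbb C[S_n]$, and the matrix coefficients of this action are the weighted
complex Hurwitz numbers \cite{GPH}. For purely real covers, permutations are
replaced by perfect matchings, the centre by the space $I_n$ of type indicators,
and the $X_k$ by the odd Jucys--Murphy elements \cite{Matsumoto,ZJ}. The two
actions are diagonalised by Schur and zonal functions respectively.

\subsection{Jack functions and the CJT--refinement}
Chapuy and Do\l\k{e}ga \cite{CD} used Jack functions to define weighted
$b$--Hurwitz numbers, which interpolate between the two theories. Coulter and Do
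\cite{CoDo} conjectured a Jucys--Murphy formalism for them. Fesler, Hahn, Karev
and Markwig \cite{FHKM} then introduced operators $\X_1,\dots,\X_n$ on
matchings, in which a transposition has weight $C$, $J$ or $T$ according as it
cuts, joins or twists. Their main theorem \cite[Theorem~3.5]{FHKM} states that
these operators define an action of $\Lambda$ on $I=\bigoplus_n I_n$. Its proof
consists of a commutator calculus followed by a long case analysis for the
generators of the hyperoctahedral group. We know of no other proof. Actions of
$\Lambda$ with Jack eigenvectors also arise from Hilbert schemes and from
Cherednik algebras (see \cite{Mozgovoy,Thibon} for recent accounts), but these
constructions do not start from the $\X_k$.

\subsection{The Lax operator}
Our tool is the Lax operator $L$ of Nazarov and Sklyanin \cite{NS}. Mickler and
Moll \cite{MM} deduced its spectral decomposition from the main theorems of
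\cite{NS}, and Mickler \cite{Mickler} related its eigenvectors in consecutive
degrees. The operators called $L$, $y$ and $\theta$ below, and their relations
with the Laplace--Beltrami operator, are also the basis of \cite{CD}; see
\cite{BBD} for a Macdonald analogue. Thus Proposition~\ref{prop:spectrum} is
essentially due to \cite{MM,Mickler}, and the operator identity behind
Proposition~\ref{prop:standard} is a form of the decomposition equation of
\cite{CD}. We assume none of these results. We derive what we need by a
dimension count, in the inductive spirit of Okounkov and Vershik \cite{OV}.

\subsection{Aims and contribution}\label{subsec:aims}
Our aim is a simple proof of \cite[Theorem~3.5]{FHKM}. For $\F\in\Lambda$, let
$\F(\X)$ be obtained from $\F(x_1,\dots,x_n)$ by replacing each monomial
$x_1^{a_1}\cdots x_n^{a_n}$ with $\X_1^{a_1}\cdots\X_n^{a_n}$, as is done for the
elementary functions in the proof in \cite{FHKM}. Let $\F(\X)^*$ be obtained
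with the opposite order of factors. Read literally, the theorem says that
$v\mapsto\F(\X)v$ is an action on $I$. In that form it cannot be proved, because
it is false (Proposition~\ref{prop:noncomm} and Theorem~\ref{th:false}).

\begin{theorem*}
For $n=6$ we have $\X_4\X_2^2\D_{(3,3)}\ne\X_2^2\X_4\D_{(3,3)}$, where $\D_\mu$
denotes the indicator of type $\mu$. For $n=12$, none of the operators
$\mathrm e_4(\X)$, $\mathrm e_4(\X)^*$ and $\mathrm p_6(\X)=\sum_k\X_k^6$
preserves $I_n$.
\end{theorem*}

The last operator involves no choice of order, so no ordering convention repairs
the statement. What does repair it is to read the coefficient of $\D_\mu$ at the
standard matching $\rho_\mu$ of type $\mu$. This is the representative on which
the computations of \cite[Section~4]{FHKM} are already based. Our main result is
the following (Theorem~\ref{th:action}).

\begin{theorem*}
The refined Jucys--Murphy elements define an action of $\Lambda$ on $I$ over
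$\mathbb C(C,J,T)$, by self-adjoint operators, through the formula
\[
\F.v=\sum_{\mu\vdash n}\bigl([\rho_\mu]\,\F(\X)v\bigr)\,\D_\mu,
\qquad v\in I_n .
\]
Moreover $\F(\X)^*\D_{(1^n)}$ lies in $I_n$ and equals $\F.\D_{(1^n)}$.
\end{theorem*}

By construction $\F.v=\F(\X)v$ whenever the right-hand side lies in $I_n$. There
is no restriction on $n$, on $\F$ or on the parameters. The last assertion is the
refined version of Matsumoto's centrality theorem, and it determines the action
uniquely (Remark~\ref{rem:unique}).

The proof is in Section~\ref{sec:action}. It never commutes two of the $\X_k$,
and its only outside input is the three classical properties of Jack functions
listed in Section~\ref{subsec:jack}. It also gives the spectrum of the action,
and with it the specialisation to weighted $b$--Hurwitz numbers conjectured in
\cite[Remark~4.15]{FHKM}. The counterexamples are in Section~\ref{sec:false},
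which is independent of Section~\ref{sec:action}. They do not concern the
results of \cite{FHKM} on simple Hurwitz numbers, which involve only
$\mathrm p_1$. We make no claim about the conjecture of \cite{CoDo}, whose
operators use a different weight function.

\section{Matchings, Jucys--Murphy elements, and Jack functions}

In this section, we fix notation. Sections~\ref{subsec:types}
and~\ref{subsec:jm} restate the definitions of \cite{FHKM} in terms of cyclic
words, and Section~\ref{subsec:jack} lists the facts on Jack functions that we
need.

\subsection{The space of types}\label{subsec:types}
Let $S_{2n}$ permute the set $\{1<\bar1<\dots<n<\bar n\}$, with
$\bar{\bar a}=a$. A \emph{matching} is a fixed point-free involution $\rho$, and
we write $\sigma.\rho=\sigma\rho\sigma^{-1}$. The hyperoctahedral group $H_n$ is
the stabiliser of $\tau=\tau_n=(1~\bar1)\cdots(n~\bar n)$.

The graph $\rho\cup\tau$ is a union of cycles. We write $[a_1\cdots a_m]$ for
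the cycle whose $\rho$--edges are
$(\bar a_1~a_2),(\bar a_2~a_3),\dots,(\bar a_m~a_1)$, and call $m$ its
\emph{length}. The word $A=a_1\cdots a_m$ is determined up to rotation and up to
replacement by $\bar A=\bar a_m\cdots\bar a_1$. The lengths of the cycles form a
partition of $n$, the \emph{type} of $\rho$, and $\ell(\rho)$ denotes the number
of cycles. A matching is \emph{standard} if it has the form
\[
[1\,\cdots\,m_1]\,[m_1{+}1\,\cdots\,m_1{+}m_2]\cdots[\,\cdots\,n]
\]
for some composition $(m_1,m_2,\dots)$ of $n$. We denote it by $\rho_\mu$ when
this composition is a partition $\mu$.

Let $M_n$ be the $\mathbb C(C,J,T)$--vector space with the matchings as a basis,
and let $[\rho]v$ be the coefficient of $\rho$ in $v\in M_n$. The \emph{type
indicator} $\D_\mu$ is the sum of all matchings of type $\mu$, and
$I_n\subset M_n$ is the span of the $\D_\mu$. Let $z_\mu$ be the order of the
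centraliser of a permutation of cycle type $\mu$. There are $2^nn!$ ways to fill
brackets of lengths $\mu_1,\mu_2,\dots$, and each matching of type $\mu$ arises
$2^{\ell(\mu)}z_\mu$ times. Hence
\begin{equation}\label{eq:count}
\#\{\text{matchings of type }\mu\}=\frac{2^nn!}{2^{\ell(\mu)}z_\mu}.
\end{equation}

\subsection{Refined Jucys--Murphy elements}\label{subsec:jm}
A transposition $\sigma=(a~k)$ with $a\neq k,\bar k$ changes the cycles of a
matching in one of three ways:
\begin{equation}\label{eq:rules}
\begin{aligned}
\text{cut:}&\quad [k\,A\,a\,B]\mapsto[k\,A][a\,B],\\
\text{join:}&\quad [k\,A][a\,B]\mapsto[k\,A\,a\,B],\\
\text{twist:}&\quad [k\,A\,\bar a\,B]\mapsto[k\,A\,\bar a\,\bar B].
\end{aligned}
\end{equation}

\begin{definition}[\cite{FHKM}]
Let $w(\rho,\sigma)$ be $C$, $J$ or $T$ according as
$\ell(\sigma.\rho)-\ell(\rho)$ is $1$, $-1$ or $0$. For $k=1,\dots,n$, the
\emph{refined Jucys--Murphy element} $\X_k\colon M_n\to M_n$ is given by
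\[
\X_k\rho=\sum_{a<k}w\bigl(\rho,(a~k)\bigr)\,(a~k).\rho ,
\]
where $a$ runs over both barred and unbarred letters.
\end{definition}

We give $M_n$ the bilinear form for which the matchings are orthogonal and
\[
\langle\rho,\rho\rangle=\frac{(J/C)^{\ell(\rho)}}{2^nn!}.
\]
A transposition that cuts $\rho$ joins $\sigma.\rho$, and
$C(J/C)^{\ell+1}=J(J/C)^\ell$. So every $\X_k$ is self-adjoint, and $\F(\X)^*$ is
the adjoint of $\F(\X)$. The substitution $(C,J)\mapsto(CJ,1)$ gives the
normalised operators and the refined inner product of \cite[Section~4]{FHKM}.

\subsection{Jack functions}\label{subsec:jack}
We extend scalars to $\mathbb K=\mathbb C(C,t,\alpha)$ by putting
\[
2CJ=t^2\alpha,\qquad T=t(\alpha-1).
\]
The box of a Young diagram in row $i$ and column $j$ has \emph{content}
$t\bigl(\alpha(j-1)-(i-1)\bigr)$, so distinct boxes have distinct contents. We
write $c(\lambda)$ for the sum of the contents of $\lambda$, and $\F(\lambda)$
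for the value of $\F$ on them. The notation $\lambda\nearrow\nu$ means that
$\nu$ is $\lambda$ with one box added, and $c(\nu/\lambda)$ is the content of
that box.

Let $\mathcal F=\mathbb K[q_1,q_2,\dots]$ with $\deg q_i=i$, and put
$q_\mu=\prod_i q_{\mu_i}$ and $\partial_i=\partial/\partial q_i$. Let
$P_\lambda\in\mathcal F$ be the Jack function $J^{(\alpha)}_\lambda$ with each
power sum $p_i$ replaced by $(C/t)q_i$. The following facts are
\cite[Theorems~1.1, 3.1 and~6.1]{Stanley} in these variables; see also
\cite[VI.10]{Macdonald}, and \cite{CD} for the power sum form of the operator.

\begin{itemize}
\item[(J1)] The $P_\lambda$ form a homogeneous basis of $\mathcal F$, orthogonal
for $(q_\mu,q_\nu)=\delta_{\mu\nu}z_\mu(2J/C)^{\ell(\mu)}$.
\item[(J2)] We have $DP_\lambda=c(\lambda)P_\lambda$ for the Laplace--Beltrami
operator
\[
D=\frac C2\sum_{i,j\ge1}(i+j)q_iq_j\partial_{i+j}
+J\sum_{i,j\ge1}ij\,q_{i+j}\partial_i\partial_j
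+T\sum_{i\ge1}\binom i2q_i\partial_i .
\]
\item[(J3)] (Pieri rule.) We have
$(C/t)\,q_1P_\lambda=\sum_{\lambda\nearrow\nu}\kappa_{\lambda\nu}P_\nu$, where
each $\kappa_{\lambda\nu}\in\mathbb Q(\alpha)$ is positive for $\alpha>0$.
\end{itemize}

\section{CJT--refinement: the action}\label{sec:action}

In this section, we prove the main theorem. The idea is to keep track of the
cycle through the largest letter. A standard matching is built one letter at a
time, and each $\X_k$ can be applied at the moment when $k$ is the largest
letter.

Let $V=\mathcal F[y]$, graded by $\deg y=1$, with the form
$(y^ig,y^jh)=\delta_{ij}(g,h)$ for $g,h\in\mathcal F$. Define linear operators
on $V$ by
\[
\theta(y^jg)=q_{j+1}g,\qquad
L(y^jg)=C\sum_{i=1}^{j}y^{j-i}q_ig+Tj\,y^jg+2J\sum_{i\ge1}i\,y^{j+i}\partial_ig .
\]
If the cycle of $\rho$ through $n$ has length $j+1$ and the other cycles have
lengths $\mu$, put $\rch\rho=y^jq_\mu$. This defines the \emph{rooted
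characteristic} $\rch\colon M_n\to V_{n-1}$. The \emph{characteristic}
$\ch=\theta\circ\rch$ sends a matching of type $\nu$ to $q_\nu$. It restricts to
an isomorphism $I_n\to\mathcal F_n$, and \eqref{eq:count} gives
\begin{equation}\label{eq:isometry}
(\ch u,\ch v)=(2^nn!)^2\langle u,v\rangle
\qquad\text{for }u\in M_n,\ v\in I_n .
\end{equation}

For $n\ge2$ define $\mathsf a,\mathsf b\colon M_{n-1}\to M_n$ by
$\mathsf a\rho=\rho\,(n~\bar n)$ and
$\mathsf b\rho=(\overline{n-1}~\,\bar n).\mathsf a\rho$. Thus $\mathsf a$ adds
the cycle $[n]$, and $\mathsf b$ replaces the cycle $[n{-}1\ A]$ with
$[n{-}1\ n\ A]$. Every standard matching in $M_n$ is the image of a standard
matching under one of these maps.

\begin{lemma}\label{lem:rooted}
On $M_n$ we have $\rch\circ\,\X_n=L\circ\rch$. The maps $\mathsf a$ and
$\mathsf b$ commute with $\X_1,\dots,\X_{n-1}$, and they satisfy
$\rch\circ\,\mathsf a=\theta\circ\rch$ and $\rch\circ\,\mathsf b=y\cdot\rch$.
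\end{lemma}

\begin{proof}
Let the cycle through $n$ be $[n\,a_1\cdots a_j]$. By \eqref{eq:rules}, the
transpositions $(a_s~n)$ cut off one cycle of each length $1,\dots,j$, and the
$j$ transpositions $(\bar a_s~n)$ twist. Every other cycle, say of length $i$,
is joined to this one by $2i$ transpositions. These are the three terms of $L$.

The transpositions in $\X_k$ with $k<n$ fix $\overline{n-1}$, $n$ and $\bar n$,
so they commute with $\mathsf a$ and $\mathsf b$. Their weights are unchanged,
because $\ell(\mathsf a\rho)=\ell(\rho)+1$ and $\ell(\mathsf b\rho)=\ell(\rho)$
for all $\rho$. The last two identities hold by definition.
\end{proof}

Since $V=\mathcal F\oplus yV$, there is a unique operator $E$ on $V$ with
$E|_{\mathcal F}=D$ and $Ey=y(E+L)$.

\begin{lemma}\label{lem:relations}
The operator $L$ is self-adjoint, and
\[
L\mathcal F\subset yV,\qquad Ly=C\theta+y(L+T),\qquad D\theta=\theta(E+L).
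\]
\end{lemma}

\begin{proof}
The adjoint of $Cq_i$ is $2Ji\partial_i$. So the first and third terms of $L$
are adjoint to each other, while the second is diagonal. The first two relations
are read off from the definition of $L$. For the third, let $g\in\mathcal F$ and
$m\ge1$. The definition of $E$ gives
\[
(E+L)(y^{m-1}g)=y^{m-1}Dg+\sum_{j=0}^{m-1}y^{m-1-j}L(y^jg).
\]
Applying $\theta$, we obtain
\[
q_mDg+\Bigl(C\sum_{i=1}^{m-1}(m-i)q_iq_{m-i}+T\binom m2q_m
+2Jm\sum_{i\ge1}i\,q_{m+i}\partial_i\Bigr)g .
\]
By the symmetry $i\leftrightarrow m-i$, the factor $m-i$ may be replaced with
$m/2$. The operator in parentheses is then $[D,q_m]$, so the total is
$D(q_mg)=D\theta(y^{m-1}g)$.
\end{proof}

\begin{proposition}\label{prop:spectrum}
For $n\ge 0$, the space $V_n$ has an orthogonal basis $\psi_{\lambda\nu}$,
indexed by the pairs $\lambda\nearrow\nu$ with $\lambda\vdash n$, such that
\[
E\psi_{\lambda\nu}=c(\lambda)\psi_{\lambda\nu},\qquad
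L\psi_{\lambda\nu}=c(\nu/\lambda)\psi_{\lambda\nu},\qquad
\theta\psi_{\lambda\nu}=P_\nu .
\]
For $\mu\nearrow\lambda$, both $\theta\psi_{\mu\lambda}$ and
$y\psi_{\mu\lambda}$ lie in $\Span\{\psi_{\lambda\nu}:\lambda\nearrow\nu\}$.
\end{proposition}

\begin{proof}
We use induction on $n$, starting from $V_{-1}=0$. For $\lambda\vdash n$ put
\[
Z_\lambda=\mathbb KP_\lambda\oplus\Span\{y\psi_{\mu\lambda}:\mu\nearrow\lambda\}.
\]
By (J1) and induction, $V_n=\mathcal F_n\oplus yV_{n-1}$ is the orthogonal
direct sum of the $Z_\lambda$. By (J2) and the relation $Ey=y(E+L)$, the
operator $E$ acts on $Z_\lambda$ as the scalar $c(\lambda)$.

The space $Z_\lambda$ is stable under $L$. Indeed, Lemma~\ref{lem:relations}
gives
\[
Ly\psi_{\mu\lambda}=CP_\lambda+\bigl(c(\lambda/\mu)+T\bigr)y\psi_{\mu\lambda}
\in Z_\lambda .
\]
If $\eta\ne\lambda$, then $LP_\lambda$ is orthogonal to $P_\eta$ because it lies
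in $yV$, and $(LP_\lambda,y\psi_{\mu\eta})=(P_\lambda,Ly\psi_{\mu\eta})=0$.
Hence $LP_\lambda\in Z_\lambda$ as well.

On $Z_\lambda$ we have $D\theta=\theta(c(\lambda)+L)$, so $\theta Z_\lambda$ is
stable under $D$. It contains $\theta P_\lambda=q_1P_\lambda$. By (J2) and (J3),
this vector is a combination, with non-zero coefficients, of the eigenvectors
$P_\nu$ with $\lambda\nearrow\nu$, and their eigenvalues are distinct. Therefore
$\theta Z_\lambda$ contains each of these $P_\nu$. A Young diagram has one more
addable box than removable boxes, so their number is $\dim Z_\lambda$. Thus
$\theta$ maps $Z_\lambda$ isomorphically onto
$\Span\{P_\nu:\lambda\nearrow\nu\}$.

Let $\psi_{\lambda\nu}\in Z_\lambda$ be the preimage of $P_\nu$. These vectors
form a basis of $Z_\lambda$. They are eigenvectors of the self-adjoint operator
$L$ with the distinct eigenvalues $c(\nu)-c(\lambda)$, so they are orthogonal.
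The last assertion holds by the definition of $Z_\lambda$.
\end{proof}

For a symmetric polynomial $\F$ in $n$ variables, define operators on
$\mathcal F_n$ and on $V_{n-1}$ by
\[
\Omega_\F P_\nu=\F(\nu)P_\nu,\qquad
\widehat\Omega_\F\psi_{\lambda\nu}=\F(\nu)\psi_{\lambda\nu}.
\]
Both are self-adjoint, and $\theta\widehat\Omega_\F=\Omega_\F\theta$.

\begin{proposition}\label{prop:standard}
For every standard matching $\rho\in M_n$ we have
\[
\rch\bigl(\F(\X)^*\rho\bigr)=\widehat\Omega_\F\rch\rho,
\qquad\text{and hence}\qquad
\ch\bigl(\F(\X)^*\rho\bigr)=\Omega_\F\ch\rho .
\]
\end{proposition}

\begin{proof}
For $n=1$ all the operators equal $\F(0)$. For $n\ge2$ write
$\F=\sum_r x_n^r\,\F_r(x_1,\dots,x_{n-1})$, so that each $\F_r$ is symmetric.
Write $\rho=\mathsf s\rho'$ with $\rho'$ standard and
$\mathsf s\in\{\mathsf a,\mathsf b\}$, and let $s=\theta$ or $s=y$ accordingly.
By Lemma~\ref{lem:rooted},
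\begin{equation}\label{eq:step}
\F(\X)^*\rho=\sum_r\X_n^r\,\mathsf s\bigl(\F_r(\X)^*\rho'\bigr).
\end{equation}
By the same lemma and induction, the rooted characteristic of this vector is
$\sum_rL^rs\,\widehat\Omega_{\F_r}\rch\rho'$. Now $s\psi_{\mu\lambda}$ is a
combination of the $\psi_{\lambda\nu}$ by Proposition~\ref{prop:spectrum}, and
$\sum_rc(\nu/\lambda)^r\F_r(\lambda)=\F(\nu)$. Hence
$\sum_rL^rs\,\widehat\Omega_{\F_r}=\widehat\Omega_\F s$. Since
$s\rch\rho'=\rch\rho$, this proves the claim.
\end{proof}

We can now prove the corrected form of \cite[Theorem~3.5]{FHKM}.

\begin{theorem}\label{th:action}
For $\F\in\Lambda$ and $v\in I_n$, put
$\F.v=\sum_{\mu\vdash n}\bigl([\rho_\mu]\,\F(\X)v\bigr)\D_\mu$.
\begin{enumerate}
\item This defines an action of $\Lambda$ on $I$ by self-adjoint operators. It
satisfies $\ch(\F.v)=\Omega_\F\ch v$, so its eigenvectors correspond to the Jack
functions $P_\lambda$, with eigenvalues $\F(\lambda)$.
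\item The vector $\F(\X)^*\tau$ lies in $I_n$ and equals $\F.\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $n=0$ is trivial, so let $n\ge1$.

(1) Let $v'\in I_n$ be the vector with $\ch v'=\Omega_\F\ch v$, and put
$N=(2^nn!)^2$. For standard $\rho$, Equation~\eqref{eq:isometry} and
Proposition~\ref{prop:standard} give
\[
N\langle\rho,\F(\X)v\rangle=N\langle\F(\X)^*\rho,v\rangle
=(\Omega_\F\ch\rho,\ch v)=(\ch\rho,\ch v')=N\langle\rho,v'\rangle .
\]
So $\F(\X)v$ and $v'$ have the same coefficient at every standard matching, and
$\F.v=v'$. The map $\F\mapsto\Omega_\F$ is a ring homomorphism with self-adjoint
values, and $\ch|_{I_n}$ preserves the form up to a scalar. This proves (1).

(2) Put $v=\F(\X)^*\tau$. Proposition~\ref{prop:standard} and (1) give
$\ch v=\ch(\F.\tau)$, so it suffices to show that $v\in I_n$. This is clear for
$n=1$. For $n\ge 2$, the group $H_{n-1}$ permutes the transpositions in $\X_n$
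and preserves types, so it commutes with $\X_n$. By induction and
\eqref{eq:step} with $\tau_n=\mathsf a\tau_{n-1}$, it therefore fixes $v$.

Relabelling cyclic words shows that the matchings with rooted characteristic
$y^jq_\mu$ form one $H_{n-1}$--orbit. As in \eqref{eq:count}, it has
$2^{n-1}(n-1)!/(2^{\ell(\mu)}z_\mu)$ elements. Hence, for every matching $\rho$,
\[
2^{n-1}(n-1)!\,(J/C)^{\ell(\rho)-1}\,[\rho]v=(\rch\rho,\rch v)
=(\rch\rho,\widehat\Omega_\F q_1^{n-1})
=(\widehat\Omega_\F\rch\rho,q_1^{n-1}).
\]
Pairing a vector $u\in V_{n-1}$ with $q_1^{n-1}$ gives a fixed multiple of the
coefficient of $q_1^n$ in $\theta u$. Since
$\theta\widehat\Omega_\F\rch\rho=\Omega_\F\ch\rho$, the coefficient $[\rho]v$
depends only on the type of $\rho$.
\end{proof}

\begin{remark}\label{rem:unique}
The matrix entries of the action are polynomials in $C,J,T$. So the action and
the identity in (2) persist for all complex values of the parameters.

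Over $\mathbb C(C,J,T)$, no other linear action satisfies (2). Indeed, every
$P_\lambda$ with $\lambda\vdash n$ occurs in $\ch\tau=q_1^n$ by (J3), and
distinct partitions have distinct sets of contents. So the vectors $\F.\tau$
span $I_n$, and an action is determined by its values on $\tau$.
\end{remark}

\begin{corollary}\label{cor:b}
Let $J=1$, $C=\frac{1+b}2$ and $T=b$, that is, $t=1$ and $\alpha=1+b$. Let
$j_\lambda$ be the squared norm of $J^{(\alpha)}_\lambda$. Then
\[
\langle\D_\mu,\F.\D_\nu\rangle=\sum_{\lambda\vdash n}\F(\lambda)\,
\frac{[p_\mu]J^{(\alpha)}_\lambda\cdot[p_\nu]J^{(\alpha)}_\lambda}{j_\lambda}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:count}, the vectors
$\ch\D_\mu/(2^nn!)=p_\mu/(\alpha^{\ell(\mu)}z_\mu)$ form the basis dual to the
$p_\mu$. Expand them in Jack functions, and apply \eqref{eq:isometry} and
Theorem~\ref{th:action}.
\end{proof}

If $\F$ is the coefficient of $\hbar^k$ in $\prod_iG(\hbar x_i)$, the right-hand
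side is the disconnected $G$--weighted $b$--Hurwitz number of \cite{CD}. For
$b=0$ and $b=1$ it is the complex and the purely real weighted Hurwitz number
respectively. Thus the corrected action has the properties stated in
\cite[Theorems~4.11 and~4.12]{FHKM} and conjectured in
\cite[Remark~4.15]{FHKM}.

\section{Failure of the literal substitution}\label{sec:false}

In this section, we show that the correction is necessary. Each claim says that
a polynomial in $C,J,T$ is non-zero, so one specialisation suffices. In the
proofs we take $T=0$, $J=1$ and $C=\frac12$. A cut of $\rho$ is a join of
$\sigma.\rho$ and vice versa, so
\begin{equation}\label{eq:dual}
[\rho]\X_kv=\sum_{\sigma\text{ cuts }\rho}[\sigma.\rho]v
+\frac12\sum_{\sigma\text{ joins }\rho}[\sigma.\rho]v,
\end{equation}
where $\sigma$ runs over the transpositions $(a~k)$ with $a<k$.

\subsection{Commutativity}
The proof in \cite{FHKM} rests on its Proposition~3.4, according to which the
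factors in $\X_{k_p}\cdots\X_{k_1}\D_\lambda$ may be permuted freely.

\begin{proposition}\label{prop:noncomm}
For $n=6$ we have $\X_4\X_2^2\D_{(3,3)}\ne\X_2^2\X_4\D_{(3,3)}$.
\end{proposition}

\begin{proof}
Put $\D=\D_{(3,3)}$, $\rho=[2\,4\,5\,1\,3\,6]$ and
$\rho'=[2\,4\,5\,\bar1\,\bar6\,\bar3]$. A cut $(a~4)$ of a single cycle produces
type $(3,3)$ exactly when $a$ is opposite to $4$ in the word. This letter is $3$
in $\rho$ and $\bar6$ in $\rho'$. Hence $[\rho]\X_4\D=1$ and $[\rho']\X_4\D=0$.

In $\X_2^2$, either one cut is followed by one of two joins, or one of two joins
is followed by one cut. In both cases the type is restored, so $\X_2^2\D=\D$ and
$[\rho]\X_4\X_2^2\D=1$. Starting from $\rho$, the cut gives $[2\,4\,5][1\,3\,6]$,
and the two joins give $\rho$ and $\rho'$. So
$[\rho]\X_2^2\X_4\D=\frac12(1+0)$.
\end{proof}

\begin{remark}
The error can be traced to \cite[Lemma~3.3]{FHKM}. It asserts that
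$[\mathbf T_k,\mathbf Q_l]=0$, where $\mathbf T_k$ is the twist part of $\X_k$
and $\mathbf Q_k=\X_k-\mathbf T_k$. The comparison of coefficients made there
gives only $[\mathbf T_k,\mathbf Q_l]+[\mathbf Q_k,\mathbf T_l]=0$. For generic
parameters and $\rho=[1\,3][2]$ we have $\mathbf T_2\rho=0$, but
$\mathbf T_2\mathbf Q_3\rho\neq0$.
\end{remark}

\subsection{Invariance of the space of types}
Let $n=12$. We compare the $\X_k$ with the classical elements $X_k$, viewing
elements of $\mathbb C[S_{12}]$ as functions on $S_{12}$. Call a function
\emph{reversible} if its value does not change when one cycle of its argument is
inverted. Let $\Pi$ be the projection onto reversible functions, which averages
over the directions of all cycles. Erasing the bars in the cyclic words of a
matching $\rho$ gives a permutation $\pi$, defined up to inverting cycles. So a
reversible function $g$ defines a vector $\tilde g\in M_{12}$ by
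$[\rho]\tilde g=g(\pi)$.

\begin{lemma}\label{lem:compare}
Let $g$ be the product of a polynomial in $X_1,\dots,X_{12}$ and a class
function. If $g$ is reversible, then $\X_k\tilde g=\widetilde{\Pi(X_kg)}$.
\end{lemma}

\begin{proof}
We have $(X_kg)(\pi)=\sum_{i<k}g((i~k)\pi)$, and left multiplication by $(i~k)$
cuts and joins cycles by the rules \eqref{eq:rules}. Write the cycle of $\rho$
through $k$ with $k$ unbarred. If $i$ is on this cycle, exactly one of $(i~k)$
and $(\bar i~k)$ is a cut. Otherwise they attach the cycle of $i$ in its two
directions. So the right-hand side of \eqref{eq:dual} for $v=\tilde g$ is the
average of $X_kg$ over the directions of the cycles not containing $k$. The
function $X_kg$ is invariant under $\pi\mapsto\pi^{-1}$, since it is a
polynomial in commuting elements with this property. Hence this average is
$\Pi(X_kg)$.
\end{proof}

Colour some of the letters black and the others white. Call a cycle
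\emph{chiral} if its cyclic colour pattern differs from the reversed pattern. A
chiral cycle needs at least three letters of each colour. In length six there are
exactly two chiral patterns, which are mirror images: the successive distances
between the black letters are $1,2,3$ or $1,3,2$.

For the colouring in which $1,\dots,6$ are black, define a function $\chi$ as
follows. If $\pi$ consists of two chiral cycles, let $\chi(\pi)$ be $1$ when
their patterns agree and $-1$ when they differ. Otherwise let $\chi(\pi)=0$. For
example, $\chi(\pi_\pm)=\pm1$ for
\[
\pi_+=(1~2~7~3~8~9)(4~5~10~6~11~12),\qquad
\pi_-=(1~2~7~3~8~9)(4~6~11~12~5~10).
\]
Let $f$ be the indicator function of the cycle type $(4,4,4)$, so that
$\tilde f=\D_{(4,4,4)}$.

\begin{lemma}\label{lem:defect}
Let $\zeta$ be central in $\mathbb C[S_k]$, where $k\le12$, and let $\zeta_\mu$
be its value on cycle type $\mu$.
\begin{enumerate}
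\item Suppose that $k\ne6$, or that every permutation in $\zeta$ moves at most
five letters. Then $\zeta g$ is reversible for every class function $g$.
\item If $k=6$, then
$\Pi(\zeta f)=\zeta f-\frac12\bigl(\zeta_{(2,2,2)}-\zeta_{(6)}\bigr)\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Colour $1,\dots,k$ black. The function $\zeta g$ is invariant under inversion
and under colour-preserving conjugation. Inverting a cycle that is not chiral is
such a conjugation. So $(\zeta g)(\pi)$ is independent of the directions of the
cycles unless $\pi$ has two chiral cycles, and this forces $k=6$. If the
permutations in $\zeta$ move at most five letters, then $\zeta$ is a sum of
central elements of group algebras $\mathbb C[S_U]$ with $|U|\le5$. The same
argument applies to each summand with $U$ coloured black. This proves (1).

For $k=6$, every permutation with two chiral cycles is equivalent to $\pi_+$ or
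$\pi_-$ under these symmetries. So for (2) it remains to show that
$(\zeta f)(\pi_+)-(\zeta f)(\pi_-)=\zeta_{(2,2,2)}-\zeta_{(6)}$. We have
$(\zeta f)(\pi)=\sum_{\sigma\in S_6}\zeta(\sigma)f(\sigma\pi)$. Split the cycles
of $\pi_\pm$ into blocks, each made of a black letter and the white letters that
follow it. The blocks of $1,\dots,6$ have sizes $1,2,3,1,2,3$. In
$\sigma\pi_\pm$ they are concatenated along the cycles of
$\omega=\sigma\beta_\pm$, where
\[
\beta_+=(1~2~3)(4~5~6),\qquad\beta_-=(1~2~3)(4~6~5).
\]
To obtain type $(4,4,4)$, each block of size $3$ must be paired with one of size
$1$, and the two blocks of size $2$ with each other. This leaves two choices of
$\omega$, for which $\sigma=\omega\beta_\pm^{-1}$ is as follows:
\[
\begin{array}{c|cc}
\omega&\omega\beta_+^{-1}&\omega\beta_-^{-1}\\ \hline
(1~3)(4~6)(2~5)&(2~3~5~6)&(2~3~5~4)\\
(1~6)(3~4)(2~5)&(1~4)(2~6)(3~5)&(1~4~2~6~3~5)
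\end{array}
\]
The first row cancels in the difference, and the second gives the claim.
\end{proof}

\begin{theorem}\label{th:false}
None of the vectors $\mathrm e_4(\X)\D_{(4,4,4)}$,
$\mathrm e_4(\X)^*\D_{(4,4,4)}$ and $\mathrm p_6(\X)\D_{(4,4,4)}$ lies in
$I_{12}$.
\end{theorem}

\begin{proof}
Put $u_{0,k}=v_{0,k}=w_{0,k}=f$, and for $r\ge1$ put
\begin{align*}
u_{r,k}&=\mathrm e_r(X_{k+1},\dots,X_{12})f
=\sum_{j=0}^r(-1)^j\,\mathrm h_j(X_1,\dots,X_k)\,
\mathrm e_{r-j}(X_1,\dots,X_{12})f,\\
v_{r,k}&=\mathrm e_r(X_1,\dots,X_{k-1})f,\\
w_{r,k}&=X_k^rf=\mathrm p_r(X_1,\dots,X_k)f-\mathrm p_r(X_1,\dots,X_{k-1})f .
\end{align*}
Symmetric polynomials in $X_1,\dots,X_k$ are central in $\mathbb C[S_k]$
\cite{Jucys}, so Lemma~\ref{lem:defect} applies to every term. A product of two
transpositions moves at most four letters, and a permutation in $X_k^r$ moves at
most $r+1$. Hence $u_{r,k}$ and $v_{r,k}$ are reversible for $r\le2$, and
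$w_{r,k}$ is reversible for $r\le4$. Evaluated on $X_1,\dots,X_6$, the functions
$\mathrm h_3$ and $\mathrm e_3$ have $(\zeta_{(2,2,2)},\zeta_{(6)})=(1,0)$,
while $\mathrm p_5$ has $(0,1)$. Therefore
\begin{gather*}
\Pi u_{3,k}=u_{3,k}+\tfrac12\delta_{k,6}\,\chi,\qquad
\Pi v_{3,k}=v_{3,k}-\tfrac12\delta_{k,7}\,\chi,\\
\Pi w_{5,k}=w_{5,k}+\tfrac12(\delta_{k,6}-\delta_{k,7})\,\chi .
\end{gather*}

We have $u_{r+1,k}=\sum_{l>k}X_lu_{r,l}$, $v_{r+1,k}=\sum_{l<k}X_lv_{r,l}$ and
$w_{r+1,k}=X_kw_{r,k}$. With $\X_l$ in place of $X_l$, these recursions build up
the three ordered operators in the statement. By repeated use of
Lemma~\ref{lem:compare}, the three vectors are therefore
\[
\sum_k\X_k\widetilde{\Pi u_{3,k}},\qquad
\sum_k\X_k\widetilde{\Pi v_{3,k}},\qquad
\sum_k\X_k\widetilde{\Pi w_{5,k}} .
\]
Let $\pi$ be a $12$--cycle, and let $\rho$ be the matching with the same word.
It admits no joins, so $[\rho]\X_k\tilde g=(X_kg)(\pi)$ for every reversible
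$g$. The sums $\sum_kX_ku_{3,k}=\sum_kX_kv_{3,k}=\mathrm e_4(X_1,\dots,X_{12})f$
and $\sum_kX_kw_{5,k}=\mathrm p_6(X_1,\dots,X_{12})f$ are class functions. Up to
additive constants independent of $\pi$, the coefficients of $\rho$ in the three
vectors are thus
\[
\tfrac12\xi_6,\qquad-\tfrac12\xi_7,\qquad\tfrac12(\xi_6-\xi_7),
\qquad\text{where }\xi_k=(X_k\chi)(\pi).
\]
Let $i$ be the letter opposite to $k$ in $\pi$. Then $\xi_k=\chi((i~k)\pi)$ if
$i<k$, and $\xi_k=0$ otherwise. This gives the following values:
\[
\begin{array}{l|cc}
\pi&\xi_6&\xi_7\\ \hline
(1~2~\cdots~12)&0&0\\
(3~6)\pi_+=(3~8~9~1~2~7~6~11~12~4~5~10)&1&0\\
(6~7)\pi_+=(7~3~8~9~1~2~6~11~12~4~5~10)&0&1
\end{array}
\]
So none of the three vectors has constant coefficients on the matchings of type
$(12)$.
\end{proof}

\begin{remark}
The series $\sum_r\hbar^r\mathrm h_r(\X)$ and
$\sum_r(-\hbar)^r\mathrm e_r(\X)^*$ are inverse to each other, so some
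$\mathrm h_r(\X)$ also fails to preserve $I_{12}$. By adjointness, the weighted
number of monotone factorisations ending in a given type can depend on the
starting matching and not only on its type, contrary to
\cite[Proposition~4.8]{FHKM}. The cut--and--join analysis of
\cite[Section~4]{FHKM} counts factorisations that start at a standard matching.
By Proposition~\ref{prop:standard}, these counts give the matrix entries of
$\mathrm h_r$ in the action of Theorem~\ref{th:action}.
\end{remark}

\end{document}
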